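\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}{\overline{p}}
\newcommand{\lev}{\mathsf{level}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\inact}{\vartriangleleft}

\title{Game Semantics and the Trees of a Play:\\ a Short Proof of the Min-Backtracking Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aschieri proved that the length of an interaction between two visible strategies, bounded by $k$ and of backtracking levels $n$ and $m$, is at most a tower of $\min(n,m)+1$ copies of $k$. We give a short, self-contained proof. The moves of the interaction are arranged in a sequence of trees: the branches of the first are views, the last is the interaction itself, and the height of each is at most exponential in that of the one before. The same count gives the refinement of the theorem by arena depth, with $k$ in place of the original $2k$.
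\end{abstract}

\section{Introduction}

Two debaters are allowed to take back their words, and later to take back their retractions. Neither can keep more than $k$ moves in mind. Their debate will end, but it may last for a time of the form
$$\underbrace{k^{k^{\cdot^{\cdot^{k}}}}}_{b+1}$$
What determines $b$? The answer is known, and it is easy to state: it is enough to look at how deeply \emph{one} of the debaters nests his retractions. Our aim is to give this answer a proof of matching simplicity.

\subsection{Coquand, Hyland-Ong and the Depth of Arenas}

Coquand \cite{Coquand} described cut-elimination as a debate of this kind. He recorded with a pointer which move is being answered, and proved termination by removing segments of the debate and arguing by induction on the depth of the cut formula. Pointers and views are also the basis of the Hyland-Ong semantics of functional programs \cite{HO}. In that setting Clairambault \cite{Cl11,Cl15} obtained upper and lower bounds on the length of interactions, in the form of towers whose height is governed by the depth of the arena.

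\subsection{Berardi-de'Liguoro Levels and Aschieri's Theorem}

Depth describes the game, not the players. A measure of the players was supplied by Berardi and de'Liguoro \cite{BdL}: the \emph{backtracking level}, which counts retractions of retractions. Aschieri \cite{Aschieri} discovered that for strategies of levels $n$ and $m$ one can take $b=\min(n,m)$. This is the Min-Backtracking Theorem. He also proved a version for single plays, and a refined version with $b=\min(n,m,d-2)$ for arenas of depth $d$.

His is the only proof we know, and the one to which Coquand's recent note \cite{Coquand26} refers. It repeatedly \emph{trims} the play, deleting what lies under the pointers of maximal level of one player. Most of the work goes into justifying this operation. One shows that levels in a play agree with levels in its views (whence the Max-Min Theorem) and that maximal pointers are never crossed. One then shows that trimming preserves visibility, does not lengthen views, preserves the activity of pointers and lowers the level. For the refined version, the play is further enlarged with gadgets of dummy moves.

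\subsection{Content of the Paper}

We prove all three versions without any of these steps. The play is never altered, and activity is examined in a single lemma, which says where a move of a given level can point. Sections \S\ref{sec-games} and \S\ref{sec-level} contain the definitions, and Section \S\ref{sec-ideas} explains the plan and what it borrows. The Min-Backtracking Theorem, for strategies and for plays, is proved in Sections \S\ref{sec-point} and \S\ref{sec-bounds}. Section \S\ref{sec-depth} adds the refinement by depth. No earlier result is assumed.

\section{Plays, Trees and Views}\label{sec-games}

We work in the setting of \cite{Aschieri}. There are two players, $P$ and $O$; if $p$ is one of them, $\op$ is the other.

\begin{definition}[Arenas, Plays]
An \textbf{arena} consists of a set of moves, each belonging to $P$ or to $O$, an enabling relation $\vdash$ that relates only moves of different players, and a set of initial moves, all belonging to $O$. Its \textbf{depth} is the greatest length $i$ of a sequence $m_1\vdash\cdots\vdash m_i$ with $m_1$ initial.

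A \textbf{play} is a sequence of moves $s=s_0\,s_1\ldots s_l$ in which $s_0$ is initial and the players alternate, together with a \textbf{pointer} $\varphi(x)<x$ such that $s_{\varphi(x)}\vdash s_x$, for each $0<x\le l$.
\end{definition}

We call the moves of a play by their indices $0,\ldots,l$, and write $S_p$ for the set of nonzero moves of $p$. There are two ways of going back from a move $x$: to $x-1$ or to $\varphi(x)$. Choosing one for each move makes the play into a tree.

\begin{definition}[Trees, Branches, Closed Sets]\mbox{}
\begin{itemize}
\item A \textbf{tree} is a function $f$ that gives each nonzero move $x$ a \textbf{parent} $f(x)<x$. The \textbf{branch} of $t$ is $f[t]=\{t,f(t),f(f(t)),\ldots,0\}$. The \textbf{height} of $f$ is $\hgt(f)=\max_t|f[t]|-1$.
\item A set $J$ of nonzero moves determines the tree
$$f_J(x)=\begin{cases}\varphi(x)&\text{if }x\in J,\\ x-1&\text{otherwise.}\end{cases}$$
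We write $J[t]$ for $f_J[t]$.
\item $J$ is \textbf{closed up to $t$} if $\varphi(x)\in J[x]$ for all $0<x\le t$, and \textbf{closed} if it is closed up to $l$.
\end{itemize}
\end{definition}

Three facts are immediate. The moves $x$ and $f_J(x)$ belong to different players. If $x\in J[t]$, then $J[x]$ is the part of $J[t]$ up to $x$. Finally, a move $u\le t$ is missing from $J[t]$ exactly when
$$\varphi(z)<u<z\quad\text{for some }z\in J\cap J[t],$$
in which case we say that $z$ \textbf{hides} $u$.

The usual view of a player is computed by following the pointers of the adversary and stepping back from one's own moves. It is therefore a branch.

\begin{definition}[Views, Visibility, Strategies]\mbox{}
\begin{itemize}
\item The \textbf{$p$-view} of $s_0\ldots s_t$ is $V_p(t)=S_{\op}[t]$, read in increasing order. If $y$ is a move of $p$, its \textbf{weight} is $w(y)=|V_p(y)|$.
\item A play is \textbf{visible} if $\varphi(y)\in V_p(y-1)$ for both players $p$ and all $y\in S_p$. It is \textbf{$k$-bounded} if it is visible and all its weights are at most $k$.
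\item A \textbf{strategy} for $P$ (for $O$) is a set of plays of even (odd) length, closed under deleting the last two moves; the empty sequence counts as a play of even length. A strategy for $p$ is \textbf{bounded by $k$} if each of its plays $s_0\ldots s_l$ satisfies $|V_p(l)|\le k$ and, when $l>0$, also $\varphi(l)\in V_p(l-1)$.
\item Given strategies $\sigma$ for $P$ and $\tau$ for $O$, the set $\sigma\star\tau$ of \textbf{interactions} consists of the plays whose initial segments of even length are in $\sigma$ and whose initial segments of odd length are in $\tau$.
\end{itemize}
\end{definition}

An interaction of strategies bounded by $k$ is thus $k$-bounded. In a $k$-bounded play every view has at most $k+1$ moves, since $V_p(t)=V_p(\varphi(t))\cup\{t\}$ for $t\in S_{\op}$. In a visible play $S_P$ and $S_O$ are closed, so every view is itself a play under the inherited pointers. We assume $k\ge2$ throughout, for otherwise a $k$-bounded play has only one move.

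We shall use closedness in the following way: following more pointers can only shorten a branch.

\begin{lemma}[Nested Branches]\label{lem-nest}
If $J\subseteq K$ and $J$ is closed up to $t$, then $K[t]\subseteq J[t]$.
\end{lemma}
\begin{proof}
Let $x\in J[t]$ be nonzero. If $x\in K$, then $f_K(x)=\varphi(x)\in J[x]$; if not, $f_K(x)=x-1=f_J(x)$. Either way $f_K(x)\in J[t]$. Now iterate, starting from $x=t$.
\end{proof}

\section{The Backtracking Level}\label{sec-level}

A pointer retracts the moves it passes over. A later pointer to one of those moves undoes the retraction, if the retraction is still in force. We take the definitions of \cite{BdL} in the form given in \cite{Aschieri}, speaking of a move instead of the edge that leaves it.

\begin{definition}[Crossing, Activity, Level]
Fix a play, and let $x,y$ be nonzero moves.
\begin{itemize}
\item $y$ \textbf{crosses} $x$ if $\varphi(x)<\varphi(y)<x<y$.
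\item By downward recursion on $x\le t$, we say that $x$ is \textbf{active at $t$} if it is crossed by no move $y\le t$ that is active at $t$.
\item $y$ \textbf{inactivates} $x$, written $x\inact y$, if $y$ crosses $x$ and $x$ is active at $y-1$.
\item If $\varphi(y)=y-1$, then $\lev(y)=0$. Otherwise $\lev(y)$ is the greatest length $j$ of a chain $x_1\inact\cdots\inact x_j=y$. We also put $\lev(0)=0$.
\item The \textbf{real backtracking level} of the play is $\min_p\max\{\lev(y)\mid y\text{ is a move of }p\}$, with $\max\emptyset=0$.
\end{itemize}
A bounded strategy for $p$ is \textbf{$n$-backtracking} if $n$ is the greatest level that occurs in the $p$-views of its plays, each view being regarded as a play in its own right.
\end{definition}

Note that $\lev(y)$ depends only on $s_0\ldots s_y$, and that $x\inact y$ implies $\lev(x)<\lev(y)$.

\section{Ideas of the Proof}\label{sec-ideas}

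\subsection{From the View to the Whole Play}

Fix a player $p$ whose moves have level at most $b$, and let $R_h$ be the set of his moves of level greater than $h$. The branches of $f_{R_0}$ are the views of his adversary, so this tree has height at most $k$. The set $R_b$ is empty, so $f_{R_b}$ is the play laid out in a line. It suffices to show that passing from one tree to the next costs one exponential.

Name each move by the word of weights along its branch in $f_{R_h}$. We shall see that these words increase lexicographically along every branch of $f_{R_{h+1}}$. For instance, in the play
$$\begin{tikzpicture}
\foreach \i in {0,...,6} {\node (n\i) at (1.3*\i,0) {$\i$};}
\draw[-latex] (n1) edge (n0);
\draw[-latex] (n2) edge (n1);
\draw[-latex] (n4) edge (n3);
\draw[-latex,bend right] (n3) edge (n0);
\draw[-latex,bend right] (n5) edge (n2);
\draw[-latex,bend right] (n6) edge (n1);
\end{tikzpicture}$$
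the moves $1,3,5$ of $P$ have levels $0,1,2$. For $p=P$ we have $R_1=\{5\}$, and the words of the moves $1,\ldots,6$ are
$$2,\quad 23,\quad 234,\quad 2343,\quad 236,\quad 2365.$$
Each word extends the previous one, except at move $5$. That move replaces its sibling $3$, which lies in its view and is therefore lighter. The whole proof consists in showing that such a sibling always exists.

\subsection{Back to Aschieri's Proof}

The decision to stratify the moves of one player only, the weights and the lexicographic comparison all come from \cite{Aschieri}. The last two make up his Spring Property, which rests on an observation he traces to \cite{Coquand}. Our branches take the place of his trimmed plays, and the resulting picture is close to the iterated $1$-backtracking games of Berardi, Coquand and Hayashi \cite{BCH}. The argument about activity in Lemma \ref{lem-point} adapts one that Aschieri gives for the adversary's pointers in a view.

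What changes is the induction. An induction on trimmed plays must re-establish every hypothesis, levels included, after each trimming. Here levels are used once, to place $\varphi(y)$ on a certain branch. Statements of this form pass directly from a view to the play, and from one tree to another by Lemma \ref{lem-nest}.

\section{Where a Move Can Point}\label{sec-point}

A move cannot undo a retraction of its own level or higher. The next lemma makes this precise; it needs no visibility.

\begin{lemma}[Levels and Branches]\label{lem-point}
In any play, let $h\ge0$ and $L=\{x\mid\lev(x)>h\}$. If $y>0$ and $\lev(y)\le h+1$, then $\varphi(y)\in L[y-1]$. In particular, $L$ is closed.
\end{lemma}
\begin{proof}
By induction on $y$. Put $C=L[y-1]$. By the induction hypothesis, applied to the moves outside $L$, the set $L$ is closed up to $y-1$. Hence every nonzero move of $C$ points into $C$.

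We claim that all moves of $L\cap C$ are active at $y-1$. If not, let $z$ be the last inactive one, and let $x\le y-1$ be an active move crossing it. Then $z$ hides $\varphi(x)$, so $x\notin C$, and $x$ is in turn hidden by some $z'\in L\cap C$. The move $z$ is in $C$ and precedes $z'$, so $z\le\varphi(z')$. Altogether
$$\varphi(x)<z\le\varphi(z')<x<z'.$$
Thus $z'$ crosses $x$. But $z'$ is active by the choice of $z$, so $x$ is not, a contradiction.

If now $\varphi(y)\notin C$, then some $z\in L\cap C$ hides $\varphi(y)$. So $y$ crosses $z$, and $z\inact y$ by the claim. This gives $\lev(y)>\lev(z)\ge h+1$, against the hypothesis.
\end{proof}

Fix now a visible play $s$ and a player $p$. A move $y\in S_p$ has a \textbf{view level}, its level in the play $V_p(y)$, and a \textbf{play level}, its level in $s$. The first serves for the theorem on strategies and the second for the theorem on plays; we never need to compare them. Let $r\colon S_p\to\mathbb N$ be either of these two functions, and put
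$$R_h=\{x\in S_p\mid r(x)>h\},\qquad K_h=R_h\cup S_{\op}.$$

\begin{proposition}[Pointers of One Player]\label{prop-point}
Let $y\in S_p$ and $h\ge0$.
\begin{enumerate}
\item If $r(y)=0$, then $\varphi(y)=y-1$.
\item If $r(y)\le h+1$, then $\varphi(y)\in K_h[y-1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{View level.} Consider the play $v=V_p(y)$. A move $x\in S_p$ of $v$ is preceded in $v$ by $x-1$, which gives 1. Its level in $v$ is $r(x)$, because the part of $v$ up to $x$ is $V_p(x)$. A move $x\in S_{\op}$ of $v$ is preceded in $v$ by $\varphi(x)$, and so has level $0$. Therefore the tree $f_L$ of Lemma \ref{lem-point}, formed in $v$, is the restriction of $f_{K_h}$ to $v$, and that lemma gives 2.

\emph{Play level.} Here 1 holds by definition. Form $L$ in $s$, so that $K_h=L\cup S_{\op}$. If 2 fails, some $z\in K_h\cap K_h[y-1]$ hides $\varphi(y)$. Choose $J\in\{L,S_{\op}\}$ containing $z$. As $J$ is closed, $z\in J[y-1]$ by Lemma \ref{lem-nest}, so $\varphi(y)\notin J[y-1]$. This contradicts Lemma \ref{lem-point} if $J=L$, and visibility if $J=S_{\op}$.
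\end{proof}

The adversary, whatever his level, cannot leave the branches of $f_{R_h}$ either, because they contain his views.

\begin{proposition}[Closedness]\label{prop-closed}
Every $R_h$ is closed.
\end{proposition}
\begin{proof}
Let $y>0$ and assume that $R_h$ is closed up to $y-1$; we show that $\varphi(y)\in R_h[y]$. This is clear if $y\in R_h$. Otherwise $R_h[y-1]\subseteq R_h[y]$, so by Lemma \ref{lem-nest} it suffices to find $K\supseteq R_h$ with $\varphi(y)\in K[y-1]$. For $y\in S_{\op}$ take $K=S_p$, by visibility. For $y\in S_p$ take $K=K_h$, by Proposition \ref{prop-point}.
\end{proof}

\section{Bounds on the Length of Interactions}\label{sec-bounds}

Each exponential of the tower comes from the following count, which concerns arbitrary trees.

\begin{lemma}[Lighter Siblings]\label{lem-count}
Let $f,g$ be trees, $c\ge2$ and $\omega\colon\{1,\ldots,l\}\to\{2,\ldots,c\}$. Suppose that whenever $f(y)\ne g(y)$, there is a nonzero $x\in f[g(y)]$ with $f(x)=f(y)$ and $\omega(x)<\omega(y)$. Then $\hgt(g)<c^{\hgt(f)}$.
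\end{lemma}
\begin{proof}
For each move $t$, list the values of $\omega$ on $f[t]\setminus\{0\}$, from the earliest move to the latest, and pad the list with $1$'s to length $\hgt(f)$. Call the result the word of $t$.

The word of $y>0$ begins with $u\,\omega(y)$, where $u$ is the unpadded list of $f(y)$. The word of $g(y)$ begins with $u\,1$ if $g(y)=f(y)$, and with $u\,\omega(x)$ otherwise. In both cases it is lexicographically smaller than the word of $y$. So the moves on a branch of $g$ have distinct words, and there are at most $c^{\hgt(f)}$ words.
\end{proof}

Define $a_0^{x}=x$ and $a_{i+1}^{x}=a^{a_i^x}$, so that $k_b^k$ is a tower of $b+1$ copies of $k$. Logarithms are in base $2$. We keep the notation of Section \S\ref{sec-point}.

\begin{proposition}[The Tower]\label{prop-tower}
If $s=s_0\ldots s_l$ is $k$-bounded and $r(y)\le b$ for all $y\in S_p$, then
$$l\le k_b^k\le 2_b^{2k\log k}.$$
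\end{proposition}
\begin{proof}
Let $H_h=\hgt(f_{R_h})$. By Proposition \ref{prop-point}.1 we have $f_{R_0}=f_{S_p}$, whose branches are the $\op$-views; hence $H_0\le k$. Since $R_b=\emptyset$, we have $H_b=l$. The first inequality therefore follows from $H_{h+1}<k^{H_h}$, which we obtain from Lemma \ref{lem-count} with $f=f_{R_h}$, $g=f_{R_{h+1}}$, $\omega=w$ and $c=k$.

Suppose $f(y)\ne g(y)$. Then $y\in S_p$, $r(y)=h+1$, and
$$f(y)=\varphi(y)<y-1=g(y).$$
By Proposition \ref{prop-point}.2, $\varphi(y)$ lies on the branch $K_h[y-1]$. Let $x$ be the move that follows it on this branch. Players alternate along the branch, so $x\in S_p$ and $f(x)=f_{K_h}(x)=f(y)$. The set $K_h$ contains the closed sets $R_h$ and $S_{\op}$, so Lemma \ref{lem-nest} gives
$$x\in R_h[y-1]=f[g(y)]\qquad\text{and}\qquad x\in S_{\op}[y-1]=V_p(y-1).$$
From the latter, $V_p(x)\subseteq V_p(y-1)\subsetneq V_p(y)$, that is, $w(x)<w(y)$. So $x$ is the required sibling.

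For the second inequality we show that $(2\log k)\,k_i^k\le2_i^{2k\log k}$ for all $i$. This is an equality for $i=0$. If it holds for $i$, then with $N=k_i^k\ge2$,
$$2_{i+1}^{2k\log k}\ge2^{2N\log k}=k^N\cdot k^N\ge(2\log k)\,k_{i+1}^k.\qedhere$$
\end{proof}

The two choices of $r$ give the two main theorems of \cite{Aschieri}.

\begin{theorem}[Min-Backtracking for Plays]\label{thm-plays}
If $s_0\ldots s_l$ is a $k$-bounded play of real backtracking level $b$, then $l\le k_b^k\le2_b^{2k\log k}$. This applies in particular to a visible play whose initial segments have only views of length at most $k$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop-tower} to the play level of a player whose moves have level at most $b$.
\end{proof}

\begin{theorem}[Min-Backtracking for Strategies]\label{thm-main}
Let $\sigma$ be an $n$-backtracking strategy for $P$ and $\tau$ an $m$-backtracking strategy for $O$, both bounded by $k$, and let $b=\min(n,m)$. Every $s_0\ldots s_l\in\sigma\star\tau$ satisfies
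$$l\ \le\ k_b^k\ \le\ 2_b^{2k\log k}.$$
\end{theorem}
\begin{proof}
The interaction is $k$-bounded. Let $p$ be a player whose strategy is $b$-backtracking. For each $y\in S_p$ the play $s_0\ldots s_y$ belongs to that strategy, so the view level of $y$ is at most $b$. Apply Proposition \ref{prop-tower}.
\end{proof}

\section{Trees from Arena Depth}\label{sec-depth}

It remains to show that $b$ can also be taken to be at most $d-2$ in an arena of depth $d\ge2$. Bounds in terms of depth are due to Clairambault \cite{Cl11,Cl15}. We derive the one we need from Lemma \ref{lem-count}, using trees that skip a whole segment $\varphi(x),\ldots,x$, as Coquand \cite{Coquand} does.

Fix a visible play. Define $\delta(0)=1$ and $\delta(x)=\delta(\varphi(x))+1$, so that $\delta(x)\le d$ for all $x$. For $h\ge2$ consider the tree
$$g_h(x)=\begin{cases}x-1&\text{if }\delta(x)\le h,\\ \varphi(x)-1&\text{if }\delta(x)>h.\end{cases}$$
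It is well defined because $\delta(x)>2$ implies $\varphi(x)>0$. If $t$ is a move of $p$, let $W(t)$ be the set of moves of $p$ in $V_{\op}(t)$. Thus $W(t)=\{t\}$ if $t=0$ or $\varphi(t)=0$, and $W(t)=\{t\}\cup W(\varphi(t)-1)$ otherwise. Visibility says that $\varphi(y)\in W(y-1)$ for all $y>0$.

\begin{lemma}[Depths and Branches]\label{lem-depth}
If $h\ge2$, $x\in W(t)$ and $\delta(x)\le h$, then $x\in g_h[t]$.
\end{lemma}
\begin{proof}
By induction on $t$. We may assume $x\neq t$. Then $x\in W(t')$ for $t'=\varphi(t)-1$, so $x\in g_h[t']$, and it suffices to show that $t'\in g_h[t]$. If $\delta(t)>h$, then $t'=g_h(t)$. If $\delta(t)\le h$, then $g_h(t)=t-1$. The induction hypothesis applies to $\varphi(t)\in W(t-1)$ and puts $\varphi(t)$ on $g_h[t-1]$, where its parent is $t'$.
\end{proof}

\begin{proposition}[The Tower of Depths]\label{prop-depth}
If $s_0\ldots s_l$ is a $k$-bounded play over an arena of depth $d\ge2$, then $l\le3_{d-2}^k$.
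\end{proposition}
\begin{proof}
First we show $\hgt(g_2)\le k$. If $t$ is a move of $O$, then $g_2[t]=W(t)$, and $2|W(t)|-1=|V_P(t)|\le k+1$. If $t$ is a move of $P$, then $2|W(t)|=|V_O(t)|\le k+1$; the branch $g_2[t]$ runs through $W(t)$, reaches a move that points to $0$, and continues as the branch of a move of $O$. So no branch has more than $\lfloor\frac{k+1}2+\frac{k+2}2\rfloor=k+1$ moves.

Next, for $h\ge2$, apply Lemma \ref{lem-count} to $f=g_h$ and $g=g_{h+1}$, with $\omega(x)=2$ if $\delta(x)\le h$ and $\omega(x)=3$ otherwise. If $f(y)\ne g(y)$, then $\delta(y)=h+1$ and $g(y)=y-1$. The move $x=\varphi(y)$ has $\delta(x)=h$, so it is nonzero and lies on $f[y-1]$ by Lemma \ref{lem-depth}. Moreover $f(x)=x-1=f(y)$ and $\omega(x)<\omega(y)$. Hence $\hgt(g_{h+1})<3^{\hgt(g_h)}$.

Finally, $g_d(x)=x-1$ for all $x>0$, so $\hgt(g_d)=l$.
\end{proof}

We obtain the refined theorem of \cite{Aschieri}, where it is stated with $2k$ in place of $k$.

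\begin{theorem}[Min-Backtracking with Depth]\label{thm-refined}
Under the hypotheses of Theorem \ref{thm-main}, suppose that the arena has depth $d\ge2$, and let $b=\min(n,m,d-2)$. Then $l\le k_b^k\le2_b^{2k\log k}$.
\end{theorem}
\begin{proof}
The second inequality was proved for every $b$ in Proposition \ref{prop-tower}. If $b=\min(n,m)$, the first is Theorem \ref{thm-main}. If $b=d-2$ and $k\ge3$, it follows from Proposition \ref{prop-depth}. If $k=2$, then $l\le1$, since move $2$ would have weight $3$.
\end{proof}

\noindent\textbf{Concluding remarks.} The proof of Proposition \ref{prop-tower} never compares the weights of the moves of $\op$, so these may all be replaced by $2$ when applying Lemma \ref{lem-count}. Consequently, if a $b$-backtracking strategy bounded by $k$ meets any strategy bounded by $k'$, then $l\le k_b^{k'}$: the adversary affects only the top of the tower. We have not reproved the Max-Min Theorem or the Backtracking Level Normalization of \cite{Aschieri}. They keep their interest as structural results, but the bounds do not depend on them.

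\begin{thebibliography}{9}

\bibitem{Aschieri}
F.~Aschieri. Game semantics and the geometry of backtracking: a new complexity analysis of interaction. \emph{Journal of Symbolic Logic} 82(2):672--708, 2017. We follow the version arXiv:1511.06260.

\bibitem{BCH}
S.~Berardi, T.~Coquand and S.~Hayashi. Games with 1-backtracking. \emph{Annals of Pure and Applied Logic} 161(10):1254--1269, 2010.

\bibitem{BdL}
S.~Berardi and U.~de'Liguoro. Toward the interpretation of non-constructive reasoning as non-monotonic learning. \emph{Information and Computation} 207(1):63--81, 2009.

\bibitem{Cl11}
P.~Clairambault. Estimation of the length of interactions in arena game semantics. In \emph{FoSSaCS 2011}. arXiv:1112.3053.

\bibitem{Cl15}
P.~Clairambault. Bounding linear head reduction and visible interaction through skeletons. \emph{Logical Methods in Computer Science} 11(2:6):1--48, 2015.

\bibitem{Coquand}
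T.~Coquand. A semantics of evidence for classical arithmetic. \emph{Journal of Symbolic Logic} 60(1):325--337, 1995.

\bibitem{Coquand26}
T.~Coquand. Two remarks about game semantics of classical logic. arXiv:2603.04012, 2026.

\bibitem{HO}
J.~M.~E.~Hyland and C.-H.~L.~Ong. On full abstraction for PCF: I, II, and III. \emph{Information and Computation} 163(2):285--408, 2000.

\end{thebibliography}

\end{document}
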